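\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Lo}{\mathbb{L}}
\newcommand{\dS}{\mathcal{S}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Conformal bendings of compact hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Sacksteder, a compact Euclidean hypersurface of dimension at least three cannot be bent isometrically. We show that the conformal counterpart is false. In every dimension $n\geq 5$ there are real analytic, strictly convex hypersurfaces that can be bent conformally and are nowhere conformally flat, surface-like or ruled. We also determine which of Cartan's local conformal deformations of real type occur on a compact hypersurface. The only obstruction is a singular point on the sphere that contains a leaf. As a by-product, we obtain complete nonruled bendable hypersurfaces of hyperbolic space with full Gauss map.
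\end{abstract}

Two immersions $f,\tilde f\colon M^n\to\Sf^{n+1}$ are \emph{conformal} if they induce conformal metrics, and \emph{congruent} if they differ by a M\"obius transformation. A \emph{conformal bending} is a smooth one-parameter family of mutually conformal immersions. By stereographic projection, these notions apply equally to hypersurfaces of $\R^{n+1}$.

The local theory for $n\geq 5$ is due to Cartan \cite{Ca}; see \cite{DT} and Chapter 17 of \cite{DTb} for modern accounts. If no principal curvature of $f$ has multiplicity at least $n-2$ at any point, then every immersion conformal to $f$ is congruent to it. If there is everywhere one of multiplicity at least $n-1$, then $f$ is conformally flat. When the multiplicity is exactly $n-2$, the hypersurface envelops a two-parameter family of hyperspheres. Each hypersphere touches it along a \emph{leaf}, which is an open part of a round $(n-2)$-sphere.

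Cartan found two elementary classes of deformable envelopes. The \emph{conformally surface-like} ones are congruent to a cylinder over a surface in $\R^3$, to a cylinder over the cone over a surface in $\Sf^3$, or to a rotation hypersurface over a surface in a half-space of $\R^3$. The \emph{conformally ruled} ones are foliated by pieces of round $(n-1)$-spheres. In the remaining and main case, the deformation singles out a conjugate net on the family of hyperspheres. The deformation is of \emph{real} or \emph{complex type} according to whether this net is real or complex. The infinitesimal version of the classification was obtained in \cite{DJV}.

In the isometric setting, global assumptions remove almost all of the local flexibility. Sacksteder \cite{Sa} showed that compact Euclidean hypersurfaces of dimension $n\geq3$ admit only trivial isometric bendings. For complete hypersurfaces, the theorem of Dajczer and Gromoll \cite{DG} leaves essentially only cylinders and ruled strips.

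In the conformal setting, the compact conformally flat hypersurfaces were described in \cite{CDM}, and the surface-like case is a question about surfaces. This leaves the problem of whether Cartan's main case can occur on a compact hypersurface and, above all, whether such a hypersurface can be bent. To our knowledge, no example of such a bending was known. We show that it exists under the strongest of the usual global assumptions.

\begin{theorem}\label{bend}
For every $n\geq5$ there is a real analytic conformal bending $f_t\colon\Sf^n\to\R^{n+1}$, $|t|\leq1$, with the following properties.
\begin{itemize}
\item[(i)] Each $f_t$ is an embedding onto a strictly convex hypersurface.
\item[(ii)] If $t\neq t'$, then $f_t$ and $f_{t'}$ are not congruent on any open subset.
\item[(iii)] On no open subset is $f_0$ conformally flat, conformally surface-like or conformally ruled.
\end{itemize}
The bending can be chosen of real or of complex type, and arbitrarily $C^\infty$-close to the unit sphere.
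\end{theorem}

For the real type we can say exactly what compactness implies locally. By a \emph{Cartan pair} we mean an envelope together with one of Cartan's deformations of it. The precise definition is given in the next section.

\begin{theorem}\label{ext}
Let $f,\tilde f\colon U^n\to\Sf^{n+1}$, $n\geq5$, be a Cartan pair of real type. Let $x\in U$, and let $\Sigma$ be the round $(n-2)$-sphere that contains the image of the leaf through $x$. The following assertions are equivalent.
\begin{itemize}
\item[(a)] The restrictions of $f$ and $\tilde f$ to some neighborhood of $x$ extend to conformal immersions of a compact manifold without boundary.
\item[(b)] The family of hyperspheres enveloped by $f$ has a regular envelope at every point of $\Sigma$.
\item[(c)] The restrictions of $f$ and $\tilde f$ to some neighborhood of $x$ extend to conformal embeddings of $\Sf^n$ that are not congruent on any open subset.
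\end{itemize}
\end{theorem}

Condition (b) is open, and amounts to asking that two explicit vectors of Lorentzian space be timelike. It fails for the tangent hyperplanes of a Euclidean hypersurface of rank two, since the point at infinity is then a singular point of $\Sigma$. This agrees with Sacksteder's theorem. What is new in the conformal case is that a family of regular leaves can close up smoothly by shrinking to points. This happens where the family of hyperspheres, seen as a surface in de Sitter space, ceases to be spacelike.

Condition (b) is also necessary for the complex type, but we do not know if it is sufficient there. We also point out that Theorem~\ref{ext} extends one deformation at a time, and does not decide which local bendings extend.

The examples of Theorem~\ref{bend} are the ideal boundaries of complete hypersurfaces of hyperbolic space, where the existence of complete deformable hypersurfaces was discussed in \cite{DFT}. It follows that the Dajczer--Gromoll theorem has no hyperbolic analogue even for bendings; see Corollary~\ref{hyp}.

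\section{Preliminaries}

This section collects the facts on envelopes that are needed for both theorems. The first two lemmas recast the constructions of \cite{Ca} and \cite{DT} so that they remain valid where the family of hyperspheres is not spacelike. We assume $n\geq3$.
\vspace{1ex}

Let $\Lo=\R\times\R^{n+2}$ carry the inner product with quadratic form $-s^2+|y|^2$, and let $\dS=\{S\in\Lo:\<S,S\>=1\}$ be de Sitter space. We write $\hat y=(1,y)$. Each $S\in\dS$ represents the hypersphere $\{y\in\Sf^{n+1}:\<S,\hat y\>=0\}$, and M\"obius transformations are induced by linear isometries of $\Lo$.

A \emph{lift} of $f\colon M^n\to\Sf^{n+1}$ is the product $F$ of $\hat f$ with a nowhere vanishing function. Two immersions are conformal if and only if they have lifts that induce the same metric. A \emph{tangent sphere} at $x$ is a vector $S\in\dS$ orthogonal to $F(x)$ and to $F_*T_xM$. It satisfies
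\begin{equation}\label{perp}
\{F(x),S\}^\perp=F_*T_xM\oplus\R F(x),
\end{equation}
and it determines the symmetric form $\beta_S(Y,Z)=\<YZF,S\>$ on $T_xM$. If $F=\hat f$, then $S=(0,\nu)+\mu F$ for a unit normal $\nu$ of $f$, and $\beta_S$ is the second fundamental form minus $\mu$ times the metric. If $f$ and $\tilde f$ are congruent, their isometric lifts differ by a linear isometry. In that case, any tangent spheres at the same point satisfy
\begin{equation}\label{cong}
\beta_{\tilde S}=\pm\beta_S+\mu\<\,,\>\quad\text{for some }\mu\in\R.
\end{equation}

Let $g\colon L^2\to\dS$ be an immersion, not necessarily spacelike. For $p\in L$, let $N_p\subset\Lo$ be the orthogonal complement of $\R g(p)\oplus g_*T_pL$. For $w\in N_p$, set
$$
H_w(X,Y)=\<XYg,w\>,\qquad X,Y\in T_pL.
$$
The \emph{envelope} of $g$ is the set of pairs $(p,y)\in L\times\Sf^{n+1}$ with $\hat y\in N_p$. Such a pair is \emph{regular} if $H_{\hat y}$ is nondegenerate. In terms of the function
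$$
\Phi(p,y)=\<g(p),\hat y\>,
$$
this says that $p$ is a nondegenerate critical point of $\Phi(\cdot,y)$ with critical value zero. If $g$ is spacelike at $p$, then $N_p$ is Lorentzian of dimension $n$, and the part of the envelope over $p$ is a round $(n-2)$-sphere $\Sigma_p$.

\begin{lemma}\label{env}
The regular points of the envelope form a manifold $M^n$, and $f(p,y)=y$ is an immersion with tangent sphere $S=g\circ p$. Any lift $F$ of $f$ satisfies
\begin{equation}\label{beta}
\<g_*X,F_*Y\>=-H_F(X,p_*Y)\quad\text{and}\quad\beta_S=p^*H_F
\end{equation}
for $X\in TL$ and $Y\in TM$. The projection $p\colon M\to L$ is a submersion on an open dense subset, which contains all points where $g$ is spacelike.
\end{lemma}

\begin{proof}
Near a regular point, the critical point of $\Phi(\cdot,y)$ is a smooth function $p(y)$. The critical value $\phi(y)=\Phi(p(y),y)$ satisfies
\begin{equation}\label{dphi}
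d\phi=\<g(p(y)),d\hat y\>.
\end{equation}
This does not vanish where $\phi=0$, because $g$ is a unit spacelike vector. Hence $\{\phi=0\}$ is a hypersurface tangent to the hyperspheres $g(p(y))$. Differentiating $\<g_*X,F\>=0$ gives the first equation in \eqref{beta}. The second follows from $\beta_S(Y,Z)=-\<S_*Y,F_*Z\>$.

The plane $g_*T_pL$ lies in $\{F,S\}^\perp$. By \eqref{perp} and \eqref{beta}, the map $p_*$ is onto unless this plane contains $F$. A plane in $F^\perp$ that contains $F$ has no other null direction, so this happens at most once over each point of $L$. Since no open subset of $M^n$ injects continuously into a surface, the exceptional closed set has empty interior.
\end{proof}

Let $\nabla$ denote the connection induced on the bundle $g^\perp$ over $L$. We call a tensor $D\in\Gamma(\mathrm{End}(TL))$ \emph{admissible} if $\det D=1$ and the $g^\perp$-valued one-form $\omega=g_*D$ satisfies $d^\nabla\omega=0$. For $\xi\perp g$, we write $(\xi\wedge g)w=\<g,w\>\xi-\<\xi,w\>g$.

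\begin{lemma}\label{def}
Let $L$ be simply connected and let $D$ be admissible. Then there is a map $T\colon L\to O(\Lo)$, unique once it is prescribed at one point, such that
\begin{equation}\label{T}
T^{-1}dT=(\omega-dg)\wedge g.
\end{equation}
The map $\tilde F=(T\circ p)F$ is a lift of an immersion $f_D\colon M\to\Sf^{n+1}$ conformal to $f$. The surface $\tilde g=Tg$ provides tangent spheres $\tilde S=\tilde g\circ p$ of $f_D$, and
\begin{equation}\label{HD}
\tilde H_{Tw}=H_w(\cdot,D\,\cdot)\quad\text{for }w\in N_p,\qquad \beta_{\tilde S}=p^*\big(H_F(\cdot,D\,\cdot)\big).
\end{equation}
If $D$ and $D'$ are admissible and $D\neq\pm D'$ at every point, then $f_D$ and $f_{D'}$ are not congruent on any open subset.
\end{lemma}

\begin{proof}
The metric connection $d+(\omega-dg)\wedge g$ sends $g$ to $\omega$, and sends $\xi\in\Gamma(g^\perp)$ to $\nabla\xi-\<\omega,\xi\>g$. The off-diagonal part of its curvature is given by $d^\nabla\omega=0$. The part acting on $g^\perp$ sends $\xi$ to
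$$
\<g_*Y,\xi\>g_*X-\<g_*X,\xi\>g_*Y-\<\omega Y,\xi\>\omega X+\<\omega X,\xi\>\omega Y,
$$
which vanishes because $\det D=1$. Thus the connection is flat, and $T$ exists.

By \eqref{T} we have $d\tilde g=T\omega$, and $(dT)w=0$ for $w\in N_p$. Hence $\tilde F_*=TF_*$, so $\tilde F$ is a null map that induces the same metric as $F$. The same two relations give \eqref{HD}.

Where $p$ is a submersion, the forms in \eqref{HD} for $D$ and $D'$ have the common kernel $\ker p_*\neq0$. If \eqref{cong} holds between them at such a point, then $\mu=0$, and therefore $D=\pm D'$.
\end{proof}

A \emph{Cartan pair} consists of the restrictions of $f$ and $f_D$ to an open subset of $M$, where $g$ is spacelike and $D\neq\pm I$ everywhere. It is of \emph{real type} if $D$ has distinct real eigenvalues, and of \emph{complex type} if its eigenvalues are not real. By Cartan's classification, these pairs account locally, on an open dense subset, for all deformations in the main case described in the introduction.

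For the real type there are local coordinates $(u,v)$ with $D\partial_u=\tau\partial_u$ and $D\partial_v=\tau^{-1}\partial_v$, where $\tau^2\neq1$. Admissibility reads $\nabla_v(\tau g_u)=\nabla_u(\tau^{-1}g_v)$, which is equivalent to
\begin{equation}\label{pde}
g_{uv}=a_1g_u+a_2g_v-\<g_u,g_v\>g
\end{equation}
with
\begin{equation}\label{coef}
a_1=-\frac{\tau_v}{\tau-\tau^{-1}},\qquad a_2=-\frac{\tau_u}{\tau^3-\tau}.
\end{equation}
Let $\zeta_1$ and $\zeta_2$ be the components of $g_{uu}$ and $g_{vv}$ in $N_p$. Then
$$
H_w=\<\zeta_1,w\>du^2+\<\zeta_2,w\>dv^2.
$$
A vector of $N_p$ is timelike if and only if it is orthogonal to no null vector of $N_p$. Therefore, \emph{the envelope is regular along all of $\Sigma_p$ if and only if $\zeta_1$ and $\zeta_2$ are timelike at $p$.}

\begin{lemma}\label{gour}
Let $a_1,a_2$ be smooth functions on $Q=[-4\delta,4\delta]^2$, and let $g(u,0)$ and $g(0,v)$ be smooth curves in $\dS$ that agree at the origin. Assume that $a_1$, $a_2$ and the $C^1$ norms of the curves are bounded by $C$. If $\delta$ is small in terms of $C$, then \eqref{pde} has a unique smooth solution on $Q$ with these values on the axes. It takes values in $\dS$, and its $C^1$ norm is bounded in terms of $C$.
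\end{lemma}

\begin{proof}
Integrate \eqref{pde} in $u$, in $v$, and in both. The resulting equations for $(g,g_u,g_v)$ define a contraction on a ball of continuous maps, as usual for the Goursat problem. Higher derivatives satisfy linear equations of the same kind, so the solution is smooth. The function $m=\<g,g\>-1$ vanishes on the axes and satisfies
$$
m_{uv}=a_1m_u+a_2m_v-2\<g_u,g_v\>m.
$$
Hence $m=0$.
\end{proof}

The next lemma shows that a deformation cannot die out along a leaf. The strategy is the one used in the isometric case in \cite{Sa} and \cite{DG}, and for infinitesimal bendings in \cite{Ji}.

\begin{lemma}\label{leaf}
Let $f,\tilde f\colon M^n\to\Sf^{n+1}$, $n\geq5$, be conformal immersions of a compact manifold. Assume that near $x$ they form a Cartan pair given by $g$ and $D$, and set $p_0=p(x)$. Then the envelope of $g$ is regular along all of $\Sigma_{p_0}$.
\end{lemma}

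\begin{proof}
Take $F=\hat f$, and let $\tilde F$ be the lift of $\tilde f$ that induces the same metric and equals $TF$ near $x$. Let $O\subset M$ be the set of points where \eqref{cong} fails and neither immersion has a principal curvature of multiplicity at least $n-1$. This set is open and contains $x$.

Cartan's rigidity theorem, applied to small open subsets, shows that both immersions have a principal curvature of multiplicity $n-2$ at every point of $O$. Let $S$ and $\tilde S$ be the corresponding tangent spheres, defined up to sign, so that $\beta_S$ and $\beta_{\tilde S}$ have rank two.

We claim that these forms have the same kernel. Let $\Delta=\ker\beta_S$. By the Gauss equation, the Weyl operator acts on $\Lambda^2\Delta^\perp$, $\Delta^\perp\wedge\Delta$ and $\Lambda^2\Delta$ as a common nonzero multiple of
$$
(n-2)(n-3),\qquad -(n-3),\qquad 2,
$$
respectively. For $n\geq5$ the first number has the largest modulus. Thus $\Delta$ is determined by the conformal structure, and the claim follows.

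Since $\dim\Delta\geq2$, the distribution $\Delta$ is integrable, and $S$ and $\tilde S$ are constant along its leaves. Let $\mathcal L\subset O$ be the leaf through $x$. Using a chain of foliation charts, we can continue the submersion $p$ along any path in $\mathcal L$ that starts at $x$, in such a way that $S=g\circ p$ and $\tilde S=\tilde g\circ p$. In particular, $F(\mathcal L)\subset N_{p_0}$, and $f$ maps $\mathcal L$ to $\Sigma_{p_0}$ by a local isometry. Likewise, $\tilde f$ maps $\mathcal L$ conformally to a round $(n-2)$-sphere. As $n-2\geq3$, Liouville's theorem gives $\tilde F=T(p_0)F$ on all of $\mathcal L$. Hence both \eqref{beta} and \eqref{HD} hold along any such path.

Let $\gamma\colon[0,a)\to\mathcal L$ be a path of finite length starting at $x$. It has a limit $\gamma(a)\in M$, and $g(p_0)$ and $\tilde g(p_0)$ are still tangent spheres there. For $s\in[0,a]$, define
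$$
\ell_s\colon T_{\gamma(s)}M\to T^*_{p_0}L,\qquad \ell_s(Y)=\<g_*\,\cdot\,,F_*Y\>,
$$
and set $H_s=H_{F(\gamma(s))}$. Both depend continuously on $s\in[0,a]$. Since $g_*T_{p_0}L$ is spacelike, it follows from \eqref{perp} that every $\ell_s$ is onto. For $s<a$, equation \eqref{beta} then shows that $H_s$ is invertible, with
$$
p_*=-H_s^{-1}\ell_s\quad\text{and}\quad\beta_S=\ell_s^*H_s^{-1}.
$$
The form $\beta_S$ is continuous up to $s=a$. Thus $H_s^{-1}$ stays bounded, $H_a$ is invertible, and $p_*$ has a surjective limit. Passing to the limit in \eqref{beta} and \eqref{HD}, we find that at $\gamma(a)$ the forms $\beta_S$ and $\beta_{\tilde S}$ have rank two and the same kernel. Moreover, $\beta_{\tilde S}\neq\pm\beta_S$ because $D(p_0)\neq\pm I$. So $\gamma(a)\in O$, and hence $\gamma(a)\in\mathcal L$.

We conclude that $\mathcal L$ is complete, and therefore covers $\Sigma_{p_0}$. Since $H_F$ is invertible along $\mathcal L$, the lemma follows.
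\end{proof}

\section{The proofs}

We denote by $e_0,\ldots,e_{n+1}$ the standard basis of $\R^{n+2}\subset\Lo$, and by $y_0,\ldots,y_{n+1}$ the coordinates of $y$.
\vspace{1ex}

\noindent\emph{Proof of Theorem~\ref{bend}:} The family of hyperspheres will be a harmonic map into $\dS$ that is close to a constant. The bending will come from its classical associated family; see \cite{Po}.

Let $L$ be the disc $x_1^2+x_2^2\leq4$. For the real type, set $(u,v)=(x_1,x_2)$. For the complex type, set $u=x_1+ix_2$ and $v=\bar u$. Let $\zeta=(-1,0)\in\Lo$, so that $\<\zeta,\hat y\>=1$. Given $\sigma\neq0$, consider the map
$$
G^0=x_1e_1+x_2e_2+\tfrac12(x_1^2\pm x_2^2)\zeta+\sigma\sum_{j=3}^{n+1}\mathrm{Re}(u^j)e_j,
$$
with the plus sign for the real type and the minus sign for the complex type. In both cases $G^0=A(u)+B(v)$, where $A$ and $B$ are polynomial curves in $\Lo\otimes\mathbb C$ that vanish at zero and are orthogonal to $e_0$.

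We look for a solution $g=e_0+\epsilon G$ of \eqref{pde} with $a_1=a_2=0$, that is, of
$$
G_{uv}=-\epsilon\<G_u,G_v\>(e_0+\epsilon G).
$$
On the axes we prescribe
$$
g(u,0)=\frac{e_0+\epsilon A}{\sqrt{1+\epsilon^2\<A,A\>}},\qquad g(0,v)=\frac{e_0+\epsilon B}{\sqrt{1+\epsilon^2\<B,B\>}},
$$
where the inner product is extended complex bilinearly. Regard $u$ and $v$ as independent complex variables with $|u|,|v|<3$. For small $\epsilon$, the iteration in Lemma~\ref{gour} is a contraction on a ball of holomorphic maps that are bounded together with their first derivatives. It yields a solution with $\<g,g\>=1$ and $G=G^0+O(\epsilon)$. By uniqueness, this solution is real on $L$. By the Cauchy estimates, $G\to G^0$ in $C^\infty(L)$ as $\epsilon\to0$. In particular, $g\colon L\to\dS$ is a real analytic immersion.

We now describe the envelope. If $\sigma$ and $\epsilon$ are replaced by zero, the gradient of $\<G,\hat y\>$ on $L$ becomes
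$$
(x_1+y_1,\ \pm x_2+y_2).
$$
For $|y|\leq1$, this is an affine isometry whose only zero lies in the closed unit disc. Fix a small $\sigma\neq0$, and then take $\epsilon$ small. For every $y$ in the closed unit ball, the function $\Phi(\cdot,y)$ then has exactly one critical point $p(y)$ in $L$, and this point is interior and nondegenerate. It depends analytically on $y$, with derivatives bounded independently of $\epsilon$. The critical value is
\begin{equation}\label{crit}
\phi(y)=y_0+\epsilon\<G(p(y)),\hat y\>.
\end{equation}
Hence the whole envelope is regular, and it is identified with $M=\{y\in\Sf^{n+1}:\phi(y)=0\}$. This is an analytic graph over the equator $y_0=0$, and it converges smoothly to the equator as $\epsilon\to0$.

Let $\tau=e^t$ for the real type and $\tau=e^{it}$ for the complex type. Define the real tensor $D_t$ by $D_t\partial_u=\tau\partial_u$ and $D_t\partial_v=\tau^{-1}\partial_v$. It is admissible because $\nabla_ug_v=\nabla_vg_u=0$. Let $T_t$ solve \eqref{T} with $T_t(0)=I$, and put $f_t=f_{D_t}$. This is an analytic conformal bending of the inclusion $f_0$ of $M$.

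For $|t|\leq1$, we have $T_t=I+O(\epsilon)$ in every $C^k$ norm. After stereographic projection from $e_0$, all the $f_t$ are therefore smoothly close to the unit sphere, which gives (i). Part (ii) follows from Lemma~\ref{def}, since $D_t\neq\pm D_{t'}$.

To prove (iii), we use two properties of $G^0$. First, its $n+2$ components in $e_0^\perp$, together with the constant $1$, are linearly independent functions. Second, the vectors $G^0_u$, $G^0_v$, $G^0_{uu}$, $G^0_{vv}$ are independent at some point, as one sees from their components along $e_1$, $e_2$, $\zeta$ and $e_3$. Both conditions are open. For small $\epsilon$, analyticity then gives:
\begin{itemize}
\item[(1)] the image under $g$ of any open subset of $L$ spans $\Lo$;
\item[(2)] the vectors $g$, $g_u$, $g_v$, $g_{uu}$, $g_{vv}$ are independent on a dense open subset of $L$.
\end{itemize}

By Lemma~\ref{env}, it suffices to consider an open subset $V\subset M$ on which $p$ is a submersion. There $\beta_S$ has rank two, so $f_0$ has no principal curvature of multiplicity at least $n-1$ and is not conformally flat. The tangent sphere of the principal curvature of multiplicity $n-2$ is $g\circ p$. For each of the three kinds of surface-like hypersurfaces, these spheres lie in a fixed four-dimensional subspace of $\Lo$. This is excluded by (1).

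Suppose finally that $f_0$ is conformally ruled on $V$. Along a ruling, $\beta_S$ is a multiple of the metric. The multiple is zero, because the tangent space of the ruling meets $\ker\beta_S$ nontrivially. A hyperplane on which a form of rank two vanishes must contain its kernel. Thus the rulings are locally the preimages under $p$ of curves in $L$.

If $X=\xi\partial_u+\eta\partial_v\neq0$ is tangent to such a curve, then $H_w(X,X)=0$ for all $w$ in an open part of the light cone of $N_p$. These vectors span $N_p$. Hence $\xi^2g_{uu}+\eta^2g_{vv}$ lies in the span of $g$, $g_u$ and $g_v$. This holds on an open subset of $L$, in contradiction with (2). \qed
\vspace{2ex}

\noindent\emph{Proof of Theorem~\ref{ext}:} Clearly (c) implies (a), and (a) implies (b) by Lemma~\ref{leaf}. Assume (b). Let the pair be given by $g^0$ and $\tau^0$, in coordinates $(u,v)$ centered at $p(x)$. After a M\"obius transformation we have $g^0(0)=e_0$. Write
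$$
E_1=g^0_u(0),\qquad E_2=g^0_v(0),\qquad \tau_0=\tau^0(0),
$$
and let $\zeta_1$, $\zeta_2$ stand for their values at the origin. There are $\gamma_1,\gamma_2\in\R$ such that
\begin{align*}
g^0_{uu}(0)&\equiv\zeta_1+\gamma_1E_2\pmod{e_0,E_1},\\
g^0_{vv}(0)&\equiv\zeta_2+\gamma_2E_1\pmod{e_0,E_2}.
\end{align*}
Since $\zeta_i$ is timelike, the function $\<\zeta_i,\hat y\>$ has a constant sign $\epsilon_i$ on $\Sf^{n+1}$. Fix $R$ such that
\begin{equation}\label{R}
R\,|\<\zeta_i,\hat y\>|>|\<E_i,\hat y\>|+1\quad\text{for all }y\in\Sf^{n+1}\text{ and }i=1,2.
\end{equation}

The idea is to turn the two coordinate curves rapidly in the directions $\zeta_1$ and $\zeta_2$, until the envelope closes up. The terms $\gamma_1E_2$ and $\gamma_2E_1$ could create singular points during this process, so we first remove them by changing $\tau^0$. We work on $Q=[-4\delta,4\delta]^2$, and all constants implicit in $O(\cdot)$ are independent of $\delta$.

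Let $\rho$ be a fixed smooth even function with $\rho=0$ on $[-1,1]$ and $\rho=1$ outside $(-2,2)$. Set $\rho_\delta(s)=\rho(s/\delta)$ and
$$
\tau=\tau^0+\tfrac12\gamma_1(\tau_0^3-\tau_0)\,u^2\rho_\delta'(v)+\tfrac12\gamma_2(\tau_0-\tau_0^{-1})\,v^2\rho_\delta'(u).
$$
Then $\tau=\tau_0+O(\delta)$ on $Q$. Its first derivatives are $O(1)$ and its second derivatives are $O(1/\delta)$. Hence the coefficients \eqref{coef} are $O(1)$, with first derivatives $O(1/\delta)$. Moreover,
\begin{equation}\label{da}
\begin{aligned}
\partial_ua_2&=-\gamma_1\rho_\delta'(v)+O(1)&&\text{for }|u|\leq\delta,\\
\partial_va_1&=-\gamma_2\rho_\delta'(u)+O(1)&&\text{for }|v|\leq\delta.
\end{aligned}
\end{equation}

Next, choose a smooth even function $\chi$ with $\chi(0)=0$ whose second derivative is nondecreasing on $[0,4\delta]$ and satisfies
$$
\chi''=0\ \text{ on }[0,\delta/2],\qquad \chi''=\delta^{-1/2}\ \text{ on }[\delta,2\delta],\qquad \chi''=R/\delta\ \text{ on }[3\delta,4\delta].
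$$
Then $\chi=O(\delta)$, $\chi'=O(1)$ and $\chi'(4\delta)\geq R$. Also, $\chi'=O(\delta^{1/2})$ on $[-2\delta,2\delta]$.

Let $g$ be the solution of \eqref{pde} and \eqref{coef}, given by Lemma~\ref{gour}, whose values on the axes are the normalizations of
$$
g^0(u,0)+\chi(u)\zeta_1\quad\text{and}\quad g^0(0,v)+\chi(v)\zeta_2.
$$
By uniqueness, $(g,\tau)=(g^0,\tau^0)$ on $[-\delta/2,\delta/2]^2$. The normalizing factors are $1+O(\delta^2)$, with first derivatives $O(\delta)$ and second derivatives $O(1)$. Since $g_{uv}=O(1)$, we have on $Q$ that
\begin{equation}\label{first}
\begin{gathered}
g=e_0+O(\delta),\\
g_u=E_1+\chi'(u)\zeta_1+O(\delta),\qquad g_v=E_2+\chi'(v)\zeta_2+O(\delta).
\end{gathered}
\end{equation}
In particular, $g$ is an immersion.

Let us write $\approx$ for equality up to a linear combination of $g$, $g_u$ and $g_v$, at the point under consideration, with coefficients $O(1)$. We claim that
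\begin{equation}\label{second}
\begin{aligned}
g_{uu}&\approx(1+\chi''(u))\big(\zeta_1+O(\delta^{1/2})\big),\\
g_{vv}&\approx(1+\chi''(v))\big(\zeta_2+O(\delta^{1/2})\big).
\end{aligned}
\end{equation}
The two proofs are the same, so we give the first. On the axis,
$$
g_{uu}(u,0)=g^0_{uu}(0)+\chi''(u)\zeta_1+c(u)e_0+O(\delta),\qquad c=O(1).
$$
Differentiating \eqref{pde} gives
$$
\partial_vg_{uu}=a_1g_{uu}-\<g_{uu},g_v\>g+(\partial_ua_1)g_u+(\partial_ua_2)g_v+O(1).
$$
By Gronwall's inequality, $g_{uu}=O(1+\chi''(u))$. Integrating in $v$, we obtain
\begin{align*}
g_{uu}={}&g^0_{uu}(0)+\chi''(u)\zeta_1+c(u)e_0\\
&+\int_0^v\big((\partial_ua_1)g_u+(\partial_ua_2)g_v\big)\,dv+O\big(\delta(1+\chi''(u))\big).
\end{align*}
If $|u|\geq\delta$, this equals $\chi''(u)\zeta_1+O(1)$. Then \eqref{second} holds because $\chi''(u)\geq\delta^{-1/2}$.

Now let $|u|\leq\delta$. By \eqref{first}, we have $e_0=g+O(\delta)$ and $E_1=g_u+O(\delta^{1/2})$. Since $g_u$ varies by $O(\delta)$ in the $v$ direction, the integral of $(\partial_ua_1)g_u$ is $\approx O(\delta)$. On the support of $\rho_\delta'$ we have $g_v=E_2+O(\delta^{1/2})$. By \eqref{da}, the integral of $(\partial_ua_2)g_v$ is therefore $-\gamma_1\rho_\delta(v)E_2+O(\delta^{1/2})$. It follows that
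$$
g_{uu}\approx(1+\chi''(u))\big(\zeta_1+O(\delta^{1/2})\big)+\gamma_1(1-\rho_\delta(v))E_2.
$$
The last term vanishes unless $|v|\leq2\delta$, and in that range $E_2=g_v+O(\delta^{1/2})$. This proves the claim.

Take $y\in\Sf^{n+1}$ with $|y_0|\leq\delta^{1/2}$, so that $\Phi(\cdot,y)=O(\delta^{1/2})$ on $Q$. At a critical point of $\Phi(\cdot,y)$, equations \eqref{pde} and \eqref{second} give $\Phi_{uv}=O(\delta^{1/2})$ and
\begin{align*}
\Phi_{uu}&=(1+\chi''(u))\big(\<\zeta_1,\hat y\>+O(\delta^{1/2})\big),\\
\Phi_{vv}&=(1+\chi''(v))\big(\<\zeta_2,\hat y\>+O(\delta^{1/2})\big).
\end{align*}
For small $\delta$, every critical point is thus nondegenerate, and its Hessian determinant has sign $\epsilon_1\epsilon_2$.

On the other hand, by \eqref{R} and \eqref{first}, the function $\Phi_u$ has sign $\pm\epsilon_1$ on the side $u=\pm4\delta$, and $\Phi_v$ has sign $\pm\epsilon_2$ on the side $v=\pm4\delta$. So the gradient has degree $\epsilon_1\epsilon_2$ on $\partial Q$. Consequently there is exactly one critical point $p(y)$. It lies in the interior of $Q$ and depends smoothly on $y$.

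By \eqref{dphi} and \eqref{first}, the critical value $\phi(y)$ differs from $y_0$ by $O(\delta)$ in the $C^1$ norm. Its zero set $M$ is therefore a smooth graph over the equator. Every point of the envelope of $g$ satisfies $y_0=O(\delta)$. Hence the whole envelope is regular and is identified with the embedded sphere $M$. It contains a neighborhood of $x$ in $U$, because $g=g^0$ near the origin.

The tensor $D$ defined by $\tau$ is admissible, by \eqref{pde} and \eqref{coef}. Choose $T$ to agree with the original one at the origin. Then $f_D$ is conformal to the inclusion of $M$, and it coincides with $\tilde f$ near $x$. Since $\tau^2\neq1$, Lemma~\ref{def} shows that the two immersions are not congruent on any open subset.

It remains to see that $f_D$ is an embedding. We have $T=T(0)+O(\delta)$ by \eqref{T}. Thus $f_D$ is everywhere tangent to hyperspheres within $O(\delta)$ of the fixed hypersphere $T(0)e_0$. Its composition with the nearest point projection onto that hypersphere is a local diffeomorphism between $n$-spheres, and hence a diffeomorphism. This proves (c). \qed
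\vspace{2ex}

In the final statement, the Gauss map of a hypersurface of $\Hy^{m+1}\subset\Lo^{m+2}$ is its unit normal, taken with values in de Sitter space. For the hyperbolic analogues of cylinders, it lies in a proper linear subspace.

\begin{corollary}\label{hyp}
For every $m\geq4$ there is a complete, properly embedded, real analytic hypersurface $P^m\subset\Hy^{m+1}$ that admits an isometric bending whose members are pairwise noncongruent on every open subset. Its second fundamental form has constant rank two, no open subset is ruled, and the image of every open subset under the Gauss map spans $\Lo^{m+2}$.
\end{corollary}

\begin{proof}
Set $n=m-1$. The construction of $g$, $p$ and $T_t$ in the proof of Theorem~\ref{bend}, as well as properties (1) and (2), require only $n\geq3$. The function \eqref{crit} is defined on the closed unit ball, where it is $C^1$-close to $y_0$. Its zero set $P$ in the open ball is thus a properly embedded hypersurface of the Klein model, and hence is complete.

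In the hyperboloid model, $P$ is parametrized by $W=\hat y/\sqrt{1-|y|^2}$, and $g\circ p$ is its unit normal. Since $W\in N_p$, the maps $W_t=(T_t\circ p)W$ satisfy $W_{t*}=T_tW_*$. They therefore form an isometric bending.

As in \eqref{beta} and \eqref{HD}, the second fundamental form of $W_t$ is $p^*\big(H_W(\cdot,D_t\,\cdot)\big)$. Here $p$ is a submersion everywhere, because $g_*T_pL$ lies in $\{W,g\}^\perp=W_*TP$. So these forms have rank two, and for distinct $t\in[-1,1]$ they are nowhere equal up to sign. The assertion on the Gauss map is property (1). Rulings are excluded by property (2), exactly as in the proof of Theorem~\ref{bend}.
\end{proof}

\end{document}
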